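\documentclass[a4paper,10pt]{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{No infinite spin for partial collisions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When a cluster of bodies collides in the $n$-body problem, it is conceivable that its shape settles down while its orientation does not. Ruling this out is the \emph{infinite spin problem}. Gierzkiewicz, Schaefer and Zgliczy\'nski solved it for planar partial collisions whose shape tends to an isolated central configuration.

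We give a short proof of their theorem. Three elementary bounds show that the cluster, rescaled by $|T-t|^{2/3}$, is a bounded solution of a perturbed gradient-like equation with constant friction. One Lyapunov function and the {\L}ojasiewicz inequality then give convergence. We use no McGehee coordinates, invariant manifolds or quoted collision asymptotics. A short appendix removes the assumption on the shape, which gives a self-contained proof of the recent theorem of Wang and Yu on collisions in any dimension.
\end{abstract}

\section{Introduction}

Consider $n$ point masses $m_1,\dots,m_n>0$ with positions $q_1,\dots,q_n\in\R^d$, moving according to Newton's equations
\begin{equation}\label{eq:newton}
 m_i\ddot q_i=\frac{\partial U}{\partial q_i}(q),
 \qquad U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
\end{equation}
A solution ends in a \emph{collision} at a finite time $T$ if all the limits $L_i=\lim_{t\to T}q_i(t)$ exist and at least two of them coincide. A \emph{cluster} is a maximal set of indices with a common limit. We fix a cluster $\G$ with at least two elements and call its limit $L_\G$. The collision is \emph{total} if $\G$ contains every index, and \emph{partial} otherwise. Other clusters may collide at the same moment.

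The mass and the center of mass of $\G$ are $M_\G=\sum_{i\in\G}m_i$ and $c_\G=M_\G^{-1}\sum_{i\in\G}m_iq_i$. On the space $X=(\R^d)^{\G}$ we have the mass inner product, with its norm $\|\cdot\|$, and the potential of the cluster:
\begin{equation*}
 \ip{x}{y}=\sum_{i\in\G}m_i\,x_i\cdot y_i,
 \qquad
 U_\G(x)=\sum_{i<j;\ i,j\in\G}\frac{m_im_j}{|x_i-x_j|}.
\end{equation*}
Gradients on $X$ are taken with respect to this inner product. The function $U_\G$ is real analytic on the open set $\mathcal O=\{x\in X: x_i\neq x_j \text{ for } i\ne j\}$. The relative configuration of the cluster, its size and its \emph{normalized configuration} are
\begin{equation*}
 x=(q_i-c_\G)_{i\in\G},\qquad r=\|x\|,\qquad \hat q_\G=x/r .
\end{equation*}

\begin{definition}
We call $y\in\mathcal O$ a \emph{central configuration} (CC) if $\nabla U_\G(y)+\lambda y=0$ for some $\lambda>0$. It is \emph{normalized} if it lies on the unit sphere $S$ of $X$.
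\end{definition}

It is classical that $\hat q_\G(t)$ approaches the set of normalized CCs; for total collisions this goes back to Chazy \cite{Ch18}. That set is invariant under rotations. For $d=2$ we write $[y]$ for the class of $y$ in $S/SO(2)$, and we call a normalized CC \emph{isolated} if its class is isolated among the classes of normalized CCs. Even if $[\hat q_\G(t)]$ converges, $\hat q_\G(t)$ might keep turning along a circle of CCs. Moeckel and Montgomery \cite{MM} excluded such an \emph{infinite spin} for planar total collisions with an isolated limit. Gierzkiewicz, Schaefer and Zgliczy\'nski extended their result as follows.

\begin{theorem}[{\cite[Theorem 1.1]{GSZ}}]\label{thm:main}
Let $d=2$, let a solution of \eqref{eq:newton} end in a partial collision at time $T$, and let $\G$ be a cluster with at least two elements. If $[\hat q_\G(t)]$ tends to the class of an isolated normalized CC as $t\to T$, then $\hat q_\G(t)$ tends to a single normalized CC.
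\end{theorem}

Our aim is a short proof of this theorem. The proof in \cite{GSZ} reduces by rotations, obtains sharp collision asymptotics from Tauberian theorems, and shadows the collision orbit by an orbit of the unperturbed cluster. It then applies the argument of \cite{MM}, which uses the {\L}ojasiewicz inequality on a center manifold. Another proof based on \cite{MM} is given in \cite{WY25}, and total collisions in higher dimensions are treated in \cite{PZ26,YZ26}.

The closest work is that of Wang and Yu \cite{WY26}. They showed that neither the reduction nor the center manifold is needed, and they proved that $\hat q_\G$ converges in every dimension with no isolation assumption. They also treat parabolic motions, which we do not consider. For collisions their argument has four steps.
\begin{enumerate}[(i)]
\item The Sundman--Sperling estimates are quoted from \cite{Sp,FT}.
\item McGehee coordinates give a covariant equation on $S$. Its friction coefficient is proportional to the scaled radial velocity, which is one of the unknowns.
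\item A study of the limit set shows that this coefficient has a nonzero limit, that the velocity on $S$ tends to zero, and that all limit points are CCs on one level of $U_\G$.
\item These facts are the hypotheses of a finite length theorem, proved with the {\L}ojasiewicz inequality.
\end{enumerate}

We also work without reduction. We replace step (i) by a lemma of a few lines, and steps (ii) and (iii) disappear. The only consequence of the hypothesis of Theorem~\ref{thm:main} that we use is that
\begin{equation}\label{eq:B}
 r\,U_\G(x)=U_\G(\hat q_\G)\quad\text{stays bounded as } t\to T. \tag{B}
\end{equation}
In Section~\ref{sec:equations} we deduce from \eqref{eq:B} that $\xi=x/|T-t|^{2/3}$, as a function of $\tau=-\ln|T-t|$, has bounded velocity and stays in a compact subset of $\mathcal O$. It satisfies
\begin{equation*}
 \xi''=\tfrac13\xi'+\nabla W(\xi)+O(e^{-2\tau}),\qquad W(\xi)=U_\G(\xi)+\tfrac19\|\xi\|^2 .
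\end{equation*}
Here the space is flat and the friction is constant. In Section~\ref{sec:length} we show that boundedness alone forces such a solution to have finite length, so no limit has to be identified beforehand. Theorem~\ref{thm:main} follows in Section~\ref{sec:nospin}. The {\L}ojasiewicz inequality is the only result beyond calculus that we quote.

The tools are known ones, and our contribution is the short route through them. The rescaling is taken from Wintner \cite{W41}; it serves in \cite[Appendix C]{GSZ} to prove convergence to the set of CCs. The Lyapunov function is a variant of the one of Haraux and Jendoubi \cite{HJ}, which also underlies step (iv). We absorb the perturbation by adding a decaying term, as in \cite{HT,CJ,WY26}. Applying the {\L}ojasiewicz inequality to the Lyapunov function itself, rather than to the potential, is a shortcut described in \cite{BBJ}. The general plan of proving uniqueness of a blow-up limit by this inequality in logarithmic time is due to Simon \cite{Si}.

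Finally, in Appendix~\ref{sec:B} we prove that \eqref{eq:B} holds at every collision. This is not needed for Theorem~\ref{thm:main}. It shows that the same proof gives the collision theorem of \cite{WY26}, again without quoting any asymptotics.

\section{Derivation of the cluster equations and Wintner's rescaling}
\label{sec:equations}

Equations \eqref{eq:newton} are invariant under translation and reversal of time, so we use $|T-t|$ as the time variable and call it $t$ again. The solution is then defined for $t\in(0,t_0]$, where $r>0$, and $r\to0$ as $t\to0^+$. We decrease $t_0$ whenever it is convenient. The letters $C$ and $\kappa$ stand for positive constants, which depend on the solution but not on time and may change from one occurrence to the next.

\subsection{Equations of motion}

The bodies outside $\G$ act on $x$ only through a tidal force. This estimate is standard, see for example \cite[Section 2]{WY26}.

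\begin{lemma}\label{lem:tidal}
The relative configuration satisfies
\begin{equation}\label{eq:x}
 \ddot x=\nabla U_\G(x)+f(t),\qquad \|f\|\le Cr .
\end{equation}
\end{lemma}

\begin{proof}
Let $F_t(y)=\sum_{l\notin\G}m_l\,(q_l(t)-y)/|q_l(t)-y|^3$ be the field of the other bodies. The internal forces cancel in the equation for the center of mass, so $\ddot c_\G=M_\G^{-1}\sum_{j\in\G}m_jF_t(q_j)$. Hence the equation in \eqref{eq:x} holds with
\begin{equation*}
 f_i=M_\G^{-1}\sum_{j\in\G}m_j\bigl(F_t(q_i)-F_t(q_j)\bigr).
\end{equation*}
Fix a small ball around $L_\G$. For small $t$ it contains the bodies of $\G$, and all other bodies stay a fixed distance away from it. So $F_t$ is Lipschitz on this ball, uniformly in $t$. Since $|q_i-q_j|=|x_i-x_j|\le Cr$ for $i,j\in\G$, the bound follows.
\end{proof}

Let $h=\frac12\|\dot x\|^2-U_\G(x)$ be the internal energy of the cluster, and let $p=\ip{x}{\dot x}=r\dot r$. By homogeneity, $\ip{x}{\nabla U_\G(x)}=-U_\G(x)$. Thus \eqref{eq:x} gives the energy balance and the Lagrange--Jacobi identity:
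\begin{equation}\label{eq:LJ}
 \dot h=\ip{f}{\dot x},\qquad \dot p=U_\G(x)+2h+\ip{f}{x}.
\end{equation}
From $|x_i-x_j|\le Cr$ we also have
\begin{equation}\label{eq:Ulow}
 U_\G(x)\ge\kappa/r .
\end{equation}

\subsection{Estimates near the collision}

\begin{lemma}\label{lem:bounds}
If \eqref{eq:B} holds, then
\begin{equation*}
 r\le Ct^{2/3},\qquad U_\G(x)\le Ct^{-2/3},\qquad \|\dot x\|\le Ct^{-1/3}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:B} we have $r\|\dot x\|^2=2rU_\G(x)+2rh\le C(1+|h|)$, and therefore $|\dot h|\le Cr\|\dot x\|\le C(1+|h|)$. The time interval is finite, so $h$ is bounded by Gronwall's inequality. Consequently
\begin{equation}\label{eq:speed}
 \sqrt r\,\|\dot x\|\le C .
\end{equation}
Thus $r^{3/2}$ has a bounded derivative. It tends to $0$ with $t$, so $r\le Ct^{2/3}$.

Now \eqref{eq:LJ} and \eqref{eq:Ulow} give $\dot p\ge\kappa t^{-2/3}$ for small $t$, while \eqref{eq:speed} gives $|p|\le C\sqrt r\to0$. Integrating from $0$, we obtain
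\begin{equation*}
 \kappa t^{1/3}\le p\le C\sqrt r .
\end{equation*}
So $r\ge\kappa t^{2/3}$, and the other two bounds follow from \eqref{eq:B} and \eqref{eq:speed}.
\end{proof}

\subsection{Wintner's rescaling}

We put $\tau=-\ln t$ and $x(t)=t^{2/3}\xi(\tau)$, and we denote $d/d\tau$ by a prime. The collision corresponds to $\tau\to\infty$.

\begin{proposition}\label{prop:rescaled}
Assume \eqref{eq:B}, and let $W(\xi)=U_\G(\xi)+\frac19\|\xi\|^2$. Then $\xi$ stays in a compact subset of $\mathcal O$, $\xi'$ is bounded, and
\begin{equation}\label{eq:xi}
 \xi''=\tfrac13\xi'+\nabla W(\xi)+g(\tau),\qquad \|g(\tau)\|\le Ce^{-2\tau}.
\end{equation}
\end{proposition}

\begin{proof}
We have
\begin{equation*}
 \dot x=t^{-1/3}\bigl(\tfrac23\xi-\xi'\bigr),\qquad
 \ddot x=t^{-4/3}\bigl(\xi''-\tfrac13\xi'-\tfrac29\xi\bigr),\qquad
 \nabla U_\G(x)=t^{-4/3}\nabla U_\G(\xi).
\end{equation*}
So \eqref{eq:x} becomes \eqref{eq:xi} with $g=t^{4/3}f$, and $\|g\|\le Ct^{4/3}r\le Ct^2$ by Lemma~\ref{lem:bounds}. The three bounds of that lemma say that $\|\xi\|$, $U_\G(\xi)$ and $\|\frac23\xi-\xi'\|$ are bounded. The bound on $U_\G(\xi)$ keeps every distance $|\xi_i-\xi_j|$ away from zero.
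\end{proof}

\section{Finite length of bounded orbits of the rescaled equation}
\label{sec:length}

\subsection{The {\L}ojasiewicz inequality}

We use the gradient inequality in its classical local form, see \cite{Lo} or \cite[Proposition 6.8]{BM}.

\begin{theorem}[{\L}ojasiewicz]\label{thm:Loj}
Let $H$ be a real analytic function near a point $z_0$ of a Euclidean space. Then there are $\alpha\in(0,1)$ and $C>0$ such that
\begin{equation*}
 |H(z)-H(z_0)|^{\alpha}\le C\|\nabla H(z)\|
\end{equation*}
for all $z$ in some neighborhood of $z_0$.
\end{theorem}

\subsection{Construction of a Lyapunov function}

\begin{theorem}\label{thm:length}
Let $W$ be real analytic on an open subset $\mathcal O$ of a Euclidean space $X$, and let $\xi:[\tau_0,\infty)\to\mathcal O$ be a $C^2$ curve satisfying \eqref{eq:xi}. Assume that $\xi$ stays in a compact subset of $\mathcal O$ and that $\xi'$ is bounded. Then $\xi$ has finite length and converges to a critical point of $W$.
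\end{theorem}

\begin{proof}
Put $w=\xi'$ and $\rho=e^{-\tau/2}$, so that $\|g\|\le C\rho^4$. The curve $z=(\xi,w,\rho)$ stays in a compact subset of $\mathcal O\times X\times\R$. In particular the gradient $\nabla W$ and the Hessian $\nabla^2W$, both evaluated at $\xi$, are bounded. From \eqref{eq:xi} we get
\begin{align*}
 \bigl(W-\tfrac12\|w\|^2\bigr)'&=-\tfrac13\|w\|^2-\ip{g}{w},\\
 \bigl(\tfrac13W-\ip{\nabla W}{w}\bigr)'&=-\|\nabla W\|^2-\ip{\nabla^2W\,w}{w}-\ip{g}{\nabla W}.
\end{align*}
Let $\Lambda=3+3\sup_\tau\|\nabla^2W(\xi(\tau))\|$, and define on $\mathcal O\times X\times\R$
\begin{align*}
 H(\xi,w,\rho)&=\Lambda\bigl(W-\tfrac12\|w\|^2\bigr)+\bigl(\tfrac13W-\ip{\nabla W}{w}\bigr)+\rho^2,\\
 N(\xi,w,\rho)&=\bigl(\|w\|^2+\|\nabla W\|^2+\rho^2\bigr)^{1/2}.
\end{align*}
The two identities and $(\rho^2)'=-\rho^2$ give $H'\le-N^2+C\rho^4$ along the curve. The function $H$ is analytic, and
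\begin{equation*}
 \nabla H=\Bigl(\bigl(\Lambda+\tfrac13\bigr)\nabla W-\nabla^2W\,w,\ \ -\Lambda w-\nabla W,\ \ 2\rho\Bigr).
\end{equation*}
Hence, along the curve and for large $\tau$,
\begin{equation}\label{eq:H}
 H'\le-\tfrac12N^2<0,\qquad \|\nabla H\|\le CN .
\end{equation}

Being bounded, $H(z(\tau))$ decreases to a finite limit $H_\infty$, and $u(\tau)=H(z(\tau))-H_\infty$ is positive for large $\tau$. The set of limit points of $z(\tau)$ as $\tau\to\infty$ is compact, and $H=H_\infty$ on it. Cover it by finitely many open neighborhoods given by Theorem~\ref{thm:Loj} at its points, and let $\alpha<1$ be the largest of their exponents. For large $\tau$ the point $z(\tau)$ lies in one of them and $u\le1$, so $u^\alpha\le C\|\nabla H\|\le CN$. With \eqref{eq:H} this gives
\begin{equation*}
 -\bigl(u^{1-\alpha}\bigr)'=(1-\alpha)\,\frac{-H'}{u^{\alpha}}\ge\kappa N .
\end{equation*}
Since $u>0$, it follows that $\int_{\tau_0}^\infty N\,d\tau<\infty$. As $\|\xi'\|\le N$, the curve $\xi$ has finite length and converges to some $\xi_*\in\mathcal O$. As $\|\nabla W(\xi)\|\le N$ is integrable too, $\nabla W(\xi_*)=0$.
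\end{proof}

\section{Absence of infinite spin}
\label{sec:nospin}

We return to the original time variable and put the two previous sections together.

\begin{theorem}\label{thm:nospin}
Let $d\ge1$, and let $\G$ be a colliding cluster satisfying \eqref{eq:B}. Then $x(t)/|T-t|^{2/3}$ converges to a CC as $t\to T$. The curve $\hat q_\G(t)$ has finite length near $T$ and converges to a normalized CC.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rescaled} and Theorem~\ref{thm:length}, $\xi$ has finite length and converges to a point $\xi_*\in\mathcal O$ with $\nabla U_\G(\xi_*)+\frac29\xi_*=0$. Thus $\xi_*$ is a CC, and by homogeneity so is $\xi_*/\|\xi_*\|$. The map $y\mapsto y/\|y\|$ is smooth near $\xi_*\ne0$. Hence $\hat q_\G=\xi/\|\xi\|$ has finite length and tends to $\xi_*/\|\xi_*\|$.
\end{proof}

For the same reason each direction $(q_i-q_j)/|q_i-q_j|=(\xi_i-\xi_j)/|\xi_i-\xi_j|$, with $i\ne j$ in $\G$, turns through a finite total angle.

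\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $[\hat q_\G(t)]\to[y]$, where $y$ is a normalized CC. The potential $U_\G$ is invariant under rotations and continuous at $y\in\mathcal O$, so $U_\G(\hat q_\G(t))\to U_\G(y)<\infty$. Thus \eqref{eq:B} holds and Theorem~\ref{thm:nospin} applies.
\end{proof}

\appendix

\section{Bound on the normalized potential for arbitrary collisions}
\label{sec:B}

In this appendix nothing is assumed about the dimension or the shape of the cluster. The next statement is a known consequence of Sperling's estimates \cite{Sp}, see also \cite{FT} and \cite[Appendix B]{GSZ}. We give a direct proof with no Tauberian argument. Its first step follows Duignan and Quaschner \cite[Section 3.1]{DQ}, and the second uses the classical function of Sundman, as in \cite{W41,GSZ}.

\begin{theorem}\label{thm:B}
Every colliding cluster satisfies \eqref{eq:B}.
\end{theorem}

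\begin{proof}
We keep the conventions of Section~\ref{sec:equations}, with $t_0\le\frac12$. Note that \eqref{eq:x}--\eqref{eq:Ulow} were obtained without \eqref{eq:B}. Write $s=\hat q_\G$ and $K=\frac12\|\dot x\|^2$, so that $2K=\dot r^2+r^2\|\dot s\|^2$. Since $r>0$ and $r\to0$ as $t\to0^+$, the function $p=r\dot r$ is positive at arbitrarily small times.

\emph{Step 1: the energy is bounded.} Let $k(t)=\int_t^{t_0}K$. By \eqref{eq:LJ} we have $|\dot h|\le K+C$, so $|h|\le k(t)+C$ on $[t,t_0]$. The second identity in \eqref{eq:LJ} can be written as $K=\dot p-h-\ip{f}{x}$. Integrating it over $[t,t_0]$ gives
\begin{equation*}
 k(t)\le-p(t)+\tfrac12k(t)+C .
\end{equation*}
So $k(t)\le C$ whenever $p(t)>0$. Since $k$ is monotone, it is bounded, and so is $h$.

\emph{Step 2: an integral bound for $\dot s$.} Now $\dot p=U_\G(x)+O(1)$, which is positive for small $t$ by \eqref{eq:Ulow}. After decreasing $t_0$ we therefore have $p>0$ and $\dot r>0$ on all of $(0,t_0]$. Since also $\dot p=K+O(1)$, the function $Q=p^2/r=r\dot r^2$ satisfies
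\begin{equation*}
 \dot Q=\dot r\,(2\dot p-\dot r^2)\ge\dot r\,\bigl(r^2\|\dot s\|^2-C\bigr).
\end{equation*}
Integrating over $[t,t_0]$, we get
\begin{equation}\label{eq:Q}
 Q(t)+\int_t^{t_0}p\,r\,\|\dot s\|^2\le C .
\end{equation}
In particular $\sqrt r\,\dot r$ is bounded, so $r\le Ct^{2/3}$ and $\dot p\ge\kappa t^{-2/3}$ for small $t$. As $p>0$, integration gives $p\ge\kappa t^{1/3}\ge\kappa\sqrt r$. Then \eqref{eq:Q} yields
\begin{equation}\label{eq:sdot}
 \int_0^{t_0}r^{3/2}\|\dot s\|^2\,dt<\infty .
\end{equation}

\emph{Step 3: the potential is bounded.} By the definition of $h$,
\begin{equation*}
 r^3\|\dot s\|^2=2U_\G(s)+2rh-Q\ge2U_\G(s)-C .
\end{equation*}
So there is $A>0$ such that $r^{3/2}\|\dot s\|\ge1$ on the set $E=\{t\in(0,t_0]:U_\G(s(t))\ge A\}$. On $E$ we thus have
\begin{equation*}
 \kappa/t\le r^{-3/2}\le\|\dot s\|\le r^{3/2}\|\dot s\|^2 .
\end{equation*}
By \eqref{eq:sdot}, $\int_E\|\dot s\|\,dt$ is finite and $E$ contains no interval $(0,\varepsilon)$. Suppose that $U_\G(s)$ is unbounded as $t\to0^+$. Then $E$ contains infinitely many disjoint intervals on which $s$ travels between the level sets $\{U_\G=A\}$ and $\{U_\G=A+1\}$ in $S$. These sets are compact and disjoint, so they are a positive distance apart. Each interval contributes at least this distance to $\int_E\|\dot s\|\,dt$, which is a contradiction.
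\end{proof}

Theorems~\ref{thm:nospin} and~\ref{thm:B} together give the result of Wang and Yu on collisions.

\begin{corollary}[\cite{WY26}]
At any total or partial collision in $\R^d$, the normalized configuration of each colliding cluster converges to a single normalized CC.
\end{corollary}

\begin{thebibliography}{GSZ24}

\bibitem[BBJ15]{BBJ}
P.~B\'egout, J.~Bolte and M.~A. Jendoubi.
\newblock On damped second-order gradient systems.
\newblock \emph{J. Differential Equations}, 259:3115--3143, 2015.

\bibitem[BM88]{BM}
E.~Bierstone and P.~D. Milman.
\newblock Semianalytic and subanalytic sets.
\newblock \emph{Publ. Math. IH\'ES}, 67:5--42, 1988.

\bibitem[Cha18]{Ch18}
J.~Chazy.
\newblock Sur certaines trajectoires du probl\`eme des $n$ corps.
\newblock \emph{Bull. Astron.}, 35:321--389, 1918.

\bibitem[CJ03]{CJ}
R.~Chill and M.~A. Jendoubi.
\newblock Convergence to steady states in asymptotically autonomous semilinear evolution equations.
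\newblock \emph{Nonlinear Anal.}, 53:1017--1039, 2003.

\bibitem[DQ26]{DQ}
N.~Duignan and M.~Quaschner.
\newblock Blow-up, asymptotics, and improbability of collision singularities in the $n$-body problem.
\newblock arXiv:2609.00793, 2026.

\bibitem[FT04]{FT}
D.~L. Ferrario and S.~Terracini.
\newblock On the existence of collisionless equivariant minimizers for the classical $n$-body problem.
\newblock \emph{Invent. Math.}, 155:305--362, 2004.

\bibitem[GSZ24]{GSZ}
A.~Gierzkiewicz, R.~G. Schaefer and P.~Zgliczy\'nski.
\newblock No infinite spin for partial collisions converging to isolated central configurations on the plane.
\newblock arXiv:2408.16409, 2024.

\bibitem[HJ98]{HJ}
A.~Haraux and M.~A. Jendoubi.
\newblock Convergence of solutions of second-order gradient-like systems with analytic nonlinearities.
\newblock \emph{J. Differential Equations}, 144:313--320, 1998.

\bibitem[HT01]{HT}
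S.-Z. Huang and P.~Tak\'a\v{c}.
\newblock Convergence in gradient-like systems which are asymptotically autonomous and analytic.
\newblock \emph{Nonlinear Anal.}, 46:675--698, 2001.

\bibitem[{\L}oj65]{Lo}
S.~{\L}ojasiewicz.
\newblock \emph{Ensembles semi-analytiques}.
\newblock Lecture notes, IH\'ES, 1965.

\bibitem[MM25]{MM}
R.~Moeckel and R.~Montgomery.
\newblock No infinite spin for planar total collision.
\newblock \emph{J. Amer. Math. Soc.}, 38:225--241, 2025.

\bibitem[PZ26]{PZ26}
G.~Pinzari and P.~Zgliczy\'nski.
\newblock No infinite spin for total collisions in the spatial $N$-body problem.
\newblock arXiv:2604.22172, 2026.

\bibitem[Sim83]{Si}
L.~Simon.
\newblock Asymptotics for a class of non-linear evolution equations, with applications to geometric problems.
\newblock \emph{Ann. of Math.}, 118:525--571, 1983.

\bibitem[Spe70]{Sp}
H.~J. Sperling.
\newblock On the real singularities of the $N$-body problem.
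\newblock \emph{J. Reine Angew. Math.}, 245:15--40, 1970.

\bibitem[Win41]{W41}
A.~Wintner.
\newblock \emph{The Analytical Foundations of Celestial Mechanics}.
\newblock Princeton Univ. Press, 1941.

\bibitem[WY25]{WY25}
Z.~Wang and G.~Yu.
\newblock The problem of infinite spin for parabolic and collision solutions in the planar $n$-body problem.
\newblock arXiv:2507.05801, 2025.

\bibitem[WY26]{WY26}
Z.~Wang and G.~Yu.
\newblock No infinite spin in the $n$-body problem in all dimensions.
\newblock arXiv:2609.33250, 2026.

\bibitem[YZ26]{YZ26}
X.~Yu and L.~Zhao.
\newblock Exclusion of infinite spin for $N$-body problem in $\mathbb{R}^d$.
\newblock arXiv:2606.31196, 2026.

\end{thebibliography}

\end{document}
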